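\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\mC}{\mathbb C}
\newcommand{\mD}{\mathbb D}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mW}{\mathbb W}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bu}{\mathbf u}
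\newcommand{\bz}{\mathbf 0}
\newcommand{\sSet}{\mathrm{sSet}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}

\title{Diagram spaces and the operad of nonempty words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sagave and Schlichtkrull that, for a suitable permutative category $\cK$, commutative monoids in $\cK$-spaces are Quillen equivalent to $E_\infty$ spaces over $B\cK$. The comparison is made by the relative nerve, which becomes a right Quillen functor on commutative monoids once the Barratt-Eccles operad is replaced by an operad of nonempty words.

The proof needs neither $E_\infty$ algebras in $\cK$-spaces nor filtrations of pushouts. It includes the construction of the model structures, and it covers both simplicial sets and topological spaces.
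\end{abstract}

\maketitle

\section{Introduction}

An $E_\infty$ space is rarely equivalent to a commutative monoid. Sagave and Schlichtkrull \cite{SS} showed that this obstruction disappears when spaces are replaced by suitable diagrams of spaces, and the purpose of this paper is to give a short proof of their theorem. The results hold whether the category of spaces $\cS$ is taken to be simplicial sets or compactly generated weak Hausdorff spaces.

\subsection{Diagram spaces and graded $E_\infty$ spaces}
The basic example is the category $\cI$ of finite sets and injections. Functors $\cI\to\cS$ have a convolution product, and its commutative monoids model all $E_\infty$ spaces. If $\cI$ is replaced by Quillen's category $\cJ=\Sigma^{-1}\Sigma$, the commutative monoids model $E_\infty$ spaces over $B\cJ\simeq Q(S^0)$. These are the objects used to define graded units of ring spectra.

Both statements are instances of the following result, which is \cite[Theorem~1.10]{SS}. We write $\cC\cS^{\cK}$ for the commutative monoids in $\cS^{\cK}$ and $\cS[\mE]$ for the algebras over the Barratt-Eccles operad $\cE$. The remaining terms are recalled in Section~\ref{sec:prelim}.

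\begin{theorem}\label{thm:main}
Let $\cK$ be a well-structured index category.
\begin{enumerate}[(i)]
\item The projective $\cK$-model structure on $\cS^{\cK}$ exists, and a chain of Quillen equivalences connects it to $\cS/B\cK$.
\item Assume that $\cK$ is permutative, that $\cK_+$ is homotopy cofinal in $\cK$, and that $(\cK,O\cK_+)$ is very well-structured. Then the positive projective $\cK$-model structure on $\cC\cS^{\cK}$ exists, and a chain of Quillen equivalences connects it to $\cS[\mE]/B\cK$.
\end{enumerate}
\end{theorem}

The case $\cK=\cJ$ is \cite[Theorem~1.7]{SS}. For $\cK=\cI$, the statement in \cite[Theorem~1.2]{SS} allows an arbitrary $E_\infty$ operad, and we recover this as well.

\begin{corollary}\label{cor:main}
In the situation of Theorem~\ref{thm:main}(ii), suppose that $B\cK$ is contractible. Then $\cC\cS^{\cK}$ is connected by Quillen equivalences to the category $\cS[\mD]$ of algebras over any $E_\infty$ operad $\cD$.
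\end{corollary}

\subsection{The operad of nonempty words}
In the simplicial setting, part (i) is realized by a single left adjoint
\[
r\colon \cS/B\cK\to\cS^{\cK},\qquad (rY)(\bk)=Y\times_{B\cK}B(\cK\downarrow\bk),
\]
whose right adjoint $R$ is the relative nerve. One would like to apply $R$ to commutative monoids. The difficulty is that their model structure only controls the levels in the subcategory $\cK_+$ of objects of positive degree. This subcategory does not contain the monoidal unit $\bz$, so $\cE$ does not act on it.

We therefore choose a morphism $\bz\to\bu$ with $\bu$ in $\cK_+$ and let $\bu$ serve as a unit up to homotopy. The resulting operations form an $E_\infty$ operad $\cP$. Its $n$-ary operations are the nonempty words in $n$ variables and one further letter that stands for $\bu$. This operad does act on $B\cK_+$, and $R$ lifts to a right Quillen equivalence
\begin{equation}\label{eq:main}
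R\colon \cC\cS^{\cK}\longrightarrow \cS[\mP]/B\cK_+ .
\end{equation}
The proof comes down to the fact that the projections $\cP(n)\times Y^n\to Y^n$ are weak equivalences. What then remains is a change of operads in ordinary spaces.

\subsection{Relation to earlier work}
The proof in \cite{SS} passes through $E_\infty$ algebras in $\cK$-spaces. It rests on a refinement of the Elmendorf-Mandell filtration of pushouts \cite{EM}, on a theory of $h$-cofibrations, on the pushout-product and monoid axioms, and on an equivariant analysis of cofibrant algebras. None of these is used here. On the other hand, they yield further results in \cite{SS}, such as properness and the flat model structures, which we do not address.

General lifting and rectification criteria were later given by White \cite{Wh} and Pavlov-Scholbach \cite{PS}; see \cite{NS} for an application to $\cI$-diagrams. They also depend on pushout filtrations. The comparison of $\infty$-categories behind the theorem is a case of monoidal straightening \cite{Ra}, which does not by itself produce strictly commutative monoids.

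Several of our ingredients are borrowed. The adjunction $(r,R)$ is due to Lurie \cite[Section~3.2.5]{Lu} and Heuts-Moerdijk \cite{HM}, and part (i) is essentially contained in \cite{HM}. Versions of this adjunction for operads, with values in dendroidal objects, appear in \cite{BdBM,Pr}; they are the constructions closest to \eqref{eq:main} that we know of. The generating maps in Section~\ref{sec:model} are those of \cite{SS}, following \cite{HSS} (compare \cite{Du}), and Section~\ref{sec:prelim} exploits the axioms on $\cK$ in the same way as \cite{SS}. Treating pushouts of commutative monoids as bar constructions is a technique of \cite[Chapter~VII]{EKMM} and \cite[Section~15]{MMSS}. The resolution of algebras is May's \cite{May}. Inserting units along injections also underlies the rectification of permutative categories in \cite{ScSo}. The contribution of this paper is the direct equivalence \eqref{eq:main} and the shorter argument that it makes possible.

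\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and a homotopy invariance property of symmetric powers. The model structures are constructed in Section~\ref{sec:model}, and the two parts of the theorem are proved for simplicial sets in Sections~\ref{sec:graded} and~\ref{sec:comm}. Section~\ref{sec:top} deduces the topological versions and the corollary.

\section{Preliminaries on diagram spaces}\label{sec:prelim}

Let $\cK$ be a small category. A \emph{$\cK$-space} is a functor $X\colon\cK\to\cS$, and $X_{h\cK}$ denotes its homotopy colimit. We put $F_{\bk}=\cK(\bk,-)$. A map $X\to Y$ is a \emph{$\cK$-equivalence} if $X_{h\cK}\to Y_{h\cK}$ is a weak equivalence. It is a \emph{$\cK$-fibration} if it is a level fibration and, for every morphism $\bk\to\bl$, the square formed by $X(\bk)\to X(\bl)$ and $Y(\bk)\to Y(\bl)$ is homotopy cartesian. The \emph{projective $\cK$-model structure} is the one with these weak equivalences and fibrations.

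If $(\cK,\sqcup,\bz)$ is symmetric monoidal, then $\cS^{\cK}$ carries the convolution product $\boxtimes$. It preserves colimits in each variable and satisfies
\begin{equation}\label{eq:day}
F_{\bk}\boxtimes F_{\bl}\cong F_{\bk\sqcup\bl},\qquad
(F_{\bk}\boxtimes A)(\bl)\cong\colim_{\bk\sqcup\bfm\to\bl}A(\bfm).
\end{equation}
The free commutative monoid on $X$ is $\mC X=\coprod_{n\ge0}X^{\boxtimes n}/\Sigma_n$.

\begin{definition}[\cite{SS}]
A \emph{well-structured index category} is a small symmetric monoidal category $\cK$ with an additive degree functor to the ordered set $\mathbb N_0$, such that the isomorphisms are exactly the morphisms preserving the degree, and such that
\begin{itemize}
\item[(T)] every component of each comma category $(\bk\sqcup-\downarrow\bl)$ has a terminal object.
\end{itemize}
Let $\cK_+$ be the full subcategory of objects of positive degree, and suppose that it is homotopy cofinal. The pair $(\cK,O\cK_+)$ is \emph{very well-structured} if
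\begin{itemize}
\item[(F)] $\Sigma_n$ acts freely on $\pi_0(\bk^{\sqcup n}\sqcup-\downarrow\bl)$ for all $n\ge1$, $\bk$ in $\cK_+$, and $\bl$ in $\cK$.
\end{itemize}
\end{definition}

In the \emph{positive projective $\cK$-model structure} on $\cC\cS^{\cK}$, the weak equivalences are the $\cK$-equivalences, and the fibrations are the maps that restrict to $\cK_+$-fibrations. Whenever $\boxtimes$ or $\cK_+$ appears below, we assume the hypotheses of Theorem~\ref{thm:main}(ii). By cofinality, a map is then a $\cK$-equivalence if and only if it restricts to a $\cK_+$-equivalence. Since morphisms do not lower the degree, restriction to $\cK_+$ has extension by $\emptyset$ as its left adjoint. We suppress both functors from the notation.

We do not require an operad $\cD$ to have $\cD(0)=*$. Its monad is $\mD Y=\coprod_n\cD(n)\times_{\Sigma_n}Y^n$. We call $\cD$ \emph{$\Sigma$-free} if each $\cD(n)$ is a free $\Sigma_n$-space, Hausdorff in the topological setting. It is an \emph{$E_\infty$ operad} if these spaces are also weakly contractible.

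\subsection{Standard facts}
Besides the general theory of model categories \cite{Hi,Ho}, we use the following.
\begin{enumerate}[(S1)]
\item The realization $|X_\bullet|$ of a simplicial object (the diagonal, in the simplicial setting) commutes with colimits and finite products. Hence it commutes with $\boxtimes$, $\mC$, $\mD$, and homotopy colimits. It preserves degreewise weak equivalences, provided in the topological setting that the degeneracies are closed cofibrations. See \cite[Chapter~IV]{GJ}, \cite[Appendix~A]{Se}, and \cite{ERW}.
\item The functor $(-)_{h\cK}$ preserves colimits and takes level equivalences to weak equivalences; see \cite[Appendix~A]{DI} for the topological case. In the simplicial setting it also preserves injections.
\item If $X\to Y$ is a $\cK$-fibration, then each $X(\bk)\to Y(\bk)$ is a homotopy pullback of $X_{h\cK}\to Y_{h\cK}$ \cite[Proposition~4.4]{RSS}.
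\item An equivariant weak equivalence of free $\Sigma_n$-spaces, Hausdorff in the topological setting, induces a weak equivalence of orbit spaces. This holds because the orbit maps are coverings.
\item For $\Sigma$-free $\cD$, the standard model structure on $\cS[\mD]$ has the weak equivalences and fibrations of $\cS$ \cite{BM,PS}, and so it is right proper. In a right proper model category, a weak equivalence $B\to B'$ induces a Quillen equivalence between the categories over $B$ and over $B'$ \cite[Section~2]{Re}.
\item Filtered colimits and reflexive coequalizers of algebras and of commutative monoids are formed on underlying objects; compare \cite[II.7]{EKMM}.
\end{enumerate}

\subsection{Free diagram spaces}
Until Section~\ref{subs:change}, spaces are simplicial sets. We call a $\cK$-space $X$ \emph{free} if for every $q$ the functor $X_q$ of $q$-simplices is a coproduct of representables $F_{\bk}$. We call it \emph{positive free} if all these $\bk$ lie in $\cK_+$. By \eqref{eq:day}, products $X\boxtimes Y$ of free $\cK$-spaces are free, and $\colim(X\boxtimes Y)\cong\colim X\times\colim Y$. Every $\cK$-space receives a level equivalence from a free one, obtained by attaching cells $F_{\bk}\times\Delta^n$.

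\begin{lemma}\label{lem:free}
For free $X$, the map $X_{h\cK}\to\colim X$ is a weak equivalence.
\end{lemma}
\begin{proof}
This holds for $F_{\bk}$, since $(F_{\bk})_{h\cK}=B(\bk\downarrow\cK)$ is contractible. Hence it holds for each $X_q$, and then for $X$ by (S1).
\end{proof}

\begin{lemma}\label{lem:action}
If $X$ is positive free and $A$ is any $\cK$-space, then $\Sigma_n$ acts freely on every level of $A\boxtimes X^{\boxtimes n}$.
\end{lemma}
\begin{proof}
We work in one simplicial degree, where $X=\coprod_sF_{\bk_s}$. Suppose that $\sigma\ne1$ fixes an element of the summand indexed by $(s_1,\dots,s_n)$. Then $\sigma$ preserves each set $\{i: s_i=s\}$, and on one of them it is a nontrivial permutation $\tau\in\Sigma_m$. Write the summand as $F_{\bk_s}^{\boxtimes m}\boxtimes A'$, so that $\sigma$ acts by $\tau$ on the first factor and by an automorphism on $A'$. Mapping $A'$ to the terminal $\cK$-space, we find that $\tau$ fixes an element of some
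\[
(F_{\bk_s}^{\boxtimes m}\boxtimes *)(\bl)=\pi_0(\bk_s^{\sqcup m}\sqcup-\downarrow\bl).
\]
This contradicts (F).
\end{proof}

\begin{proposition}\label{prop:invariance}
If $X\to Y$ is a $\cK$-equivalence of positive free $\cK$-spaces, then $A\boxtimes\mC X\to A\boxtimes\mC Y$ is a $\cK$-equivalence for every $\cK$-space $A$.
\end{proposition}
\begin{proof}
Evaluating the colimit in \eqref{eq:day} at the terminal objects provided by (T) gives
\begin{equation}\label{eq:sum}
(F_{\bk}\boxtimes A)(\bl)\cong\coprod_{c\in\pi_0(\bk\sqcup-\downarrow\bl)}A(\bfm_c).
\end{equation}
Thus the product with $F_{\bk}$ preserves level equivalences, and by (S1) so does the product with any free $\cK$-space. Choose a level equivalence $A'\to A$ with $A'$ free. By Lemma~\ref{lem:free} there are weak equivalences
\[
(A\boxtimes X^{\boxtimes n})_{h\cK}\leftarrow(A'\boxtimes X^{\boxtimes n})_{h\cK}\to\colim A'\times(\colim X)^n,
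\]
natural in $X$. By the same lemma, $\colim X\to\colim Y$ is a weak equivalence. So $A\boxtimes X^{\boxtimes n}\to A\boxtimes Y^{\boxtimes n}$ is a $\cK$-equivalence. Lemma~\ref{lem:action}, (S2), and (S4) allow us to pass to $\Sigma_n$-orbits.
\end{proof}

\section{The model structures}\label{sec:model}

Let $I$ be the set of maps $F_{\bk}\times\partial\Delta^n\to F_{\bk}\times\Delta^n$. For $\alpha\colon\bk\to\bl$, let $j_\alpha\colon F_{\bl}\to M(\alpha)$ be the inclusion into the mapping cylinder of $\alpha^*\colon F_{\bl}\to F_{\bk}$. Let $J$ consist of the maps $F_{\bk}\times\Lambda^n_i\to F_{\bk}\times\Delta^n$ and the pushout-products $j_\alpha\Box(\partial\Delta^n\to\Delta^n)$.

The maps in $J$ are cofibrations in the projective level model structure. Their sources and targets are free, and in each simplicial degree they are inclusions of summands. On colimits they induce horn inclusions or the maps $(\{0\}\to\Delta^1)\Box(\partial\Delta^n\to\Delta^n)$. So they are $\cK$-equivalences by Lemma~\ref{lem:free}.

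\begin{proposition}\label{prop:model}
For any small category $\cK$, the projective $\cK$-model structure exists and is cofibrantly generated by $I$ and $J$.
\end{proposition}
\begin{proof}
The $I$-injective maps are the level acyclic fibrations. For a level fibration $X\to Y$, the map
\[
\Map(M(\alpha),X)\to X(\bl)\times_{Y(\bl)}\Map(M(\alpha),Y)
\]
is a fibration. Since $M(\alpha)\to F_{\bk}$ is a simplicial homotopy equivalence, this fibration is acyclic exactly when the square associated with $\alpha$ is homotopy cartesian. So the $J$-injective maps are the $\cK$-fibrations. By (S2) and (S3), such a map is a $\cK$-equivalence if and only if it is $I$-injective. Finally, $(-)_{h\cK}$ preserves colimits and takes $J$ to acyclic cofibrations, so relative $J$-cell complexes are $\cK$-equivalences. The recognition theorem \cite[Theorem~2.1.19]{Ho} now applies.
\end{proof}

We write $I_+$ and $J_+$ for the generating sets associated with $\cK_+$.

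\begin{proposition}\label{prop:comm-model}
The positive projective $\cK$-model structure on $\cC\cS^{\cK}$ exists.
\end{proposition}
\begin{proof}
We transfer the model structure along the forgetful functor $\cC\cS^{\cK}\to\cS^{\cK_+}$, using \cite[Theorem~11.3.2]{Hi}. All objects are small, and $\cK$-equivalences are closed under filtered colimits. So it suffices to show that the cobase change $A\to A\boxtimes_{\mC X}\mC Y$ is a $\cK$-equivalence for every $X\to Y$ in $J_+$ and every monoid map $\mC X\to A$.

For a $\cK$-space $V$ under $X$, consider the two-sided bar construction
\begin{equation}\label{eq:bar}
B_p(V)=A\boxtimes(\mC X)^{\boxtimes p}\boxtimes\mC V,
\end{equation}
which is augmented over $A\boxtimes_{\mC X}\mC V$. The augmentation $B_\bullet(X)\to A$ has an extra degeneracy. In simplicial degree $q$ we have $Y_q=X_q\amalg T_q$ for some $T_q$. Therefore the augmented object $B_\bullet(Y)_q$ is isomorphic to $B_\bullet(X)_q\boxtimes\mC T_q$, and it too has an extra degeneracy. By (S1), the maps $|B_\bullet(X)|\to A$ and $|B_\bullet(Y)|\to A\boxtimes_{\mC X}\mC Y$ are level equivalences. Each $B_p(X)\to B_p(Y)$ is a $\cK$-equivalence by Proposition~\ref{prop:invariance}, so a further application of (S1) finishes the proof.
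\end{proof}

\section{Diagram spaces and spaces over $B\cK$}\label{sec:graded}

In this section $\cK$ is any small category. We write the $q$-simplices of $B\cK$ as strings $\bk_0\to\dots\to\bk_q$. (The opposite convention of \cite{SS} differs from ours by the automorphism of $\cS$ that reverses the order of vertices.) For a space $Y$ over $B\cK$ and $y\in Y_q$, let $t(y)=\bk_q$ be the last object of the string to which $y$ maps. The $\cK$-space $rY=Y\times_{B\cK}B(\cK\downarrow-)$ is free, with
\[
(rY)_q=\coprod_{y\in Y_q}F_{t(y)}\qquad\text{and}\qquad\colim rY=Y.
\]
Let $[y]$ denote the generator of the summand indexed by $y$. A simplicial operator $\varphi$ acts by $\varphi^*[y]=\tau_*[\varphi^*y]$, where $\tau\colon t(\varphi^*y)\to t(y)$ is the morphism read off from the string.

The functor $r$ preserves colimits and realizations. It has a right adjoint $R$, and the simplices of $RX$ over $\sigma\colon\Delta^q\to B\cK$ are the maps $r(\sigma)\to X$. If $\sigma$ is constant at $\bk$, then $r(\sigma)=F_{\bk}\times\Delta^q$. So the fiber of $RX$ over $\bk$ is $X(\bk)$.

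\begin{proposition}\label{prop:graded}
The adjunction $r\colon\cS/B\cK\rightleftarrows\cS^{\cK}\colon R$ is a Quillen equivalence, and $r$ preserves and reflects all weak equivalences.
\end{proposition}
\begin{proof}
The last claim follows from Lemma~\ref{lem:free}. Consider a simplex $\Delta^n\to B\cK$ with last object $\bk$. Every simplex of $\Delta^n$ outside $\partial\Delta^n$ has last vertex $n$. Hence $r\partial\Delta^n\to r\Delta^n$ is a cobase change of $F_{\bk}\times\partial\Delta^n\to F_{\bk}\times\Delta^n$, and $r$ is left Quillen.

By \cite[Corollary~1.3.16]{Ho}, it remains to show that the counit $rRX\to X$ is a $\cK$-equivalence for fibrant $X$. In this case $RX\to B\cK$ is a Kan fibration, and so is its pullback $(rRX)(\bk)\to B(\cK\downarrow\bk)$. The base is contractible, so the fiber $X(\bk)$ over $\mathrm{id}_{\bk}$ includes into $(rRX)(\bk)$ by a weak equivalence. The counit is the identity on this fiber and is therefore a level equivalence.
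\end{proof}

This proves the simplicial version of Theorem~\ref{thm:main}(i).

\section{Commutative monoids and graded $E_\infty$ spaces}\label{sec:comm}

We now apply the preceding section to $\cK_+$, and from here on $(r,R)$ denotes the adjunction for this category. By cofinality $(\bz\downarrow\cK_+)$ is nonempty, so we may fix a morphism $\nu\colon\bz\to\bu$ with $\bu$ in $\cK_+$.

\subsection{Operads of words}
Let $\cW(n)$ be the following category. An object is a word in the letters $x_1,\dots,x_n,e$ in which each $x_i$ occurs exactly once and $e$ occurs any number of times. A morphism $w\to w'$ is an injection from the positions of $w$ to those of $w'$ that preserves the letters. Substituting words for the $x_i$ makes $\cW$ an operad in categories, with $\Sigma_n$ acting by relabeling.

We need two full suboperads. The words without $e$ form the Barratt-Eccles operad $\cE$, and the nonempty words form an operad $\cP$. We use the same symbols for the simplicial operads obtained by taking nerves.

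\begin{lemma}\label{lem:operad}
The operads $\cE$, $\cP$, and $\cW$ are $E_\infty$ operads. The action of $\cE$ on $B\cK$ extends to $\cW$, and $B\cK_+$ is a sub $\mP$-algebra of $B\cK$.
\end{lemma}
\begin{proof}
Relabeling is free on objects. The word $x_1\cdots x_n$ is initial in $\cW(n)$ and in $\cE(n)$, and $\cP(n)=\cW(n)$ for $n\ge1$. The category $\cP(0)$ is contractible because of the natural transformations $w\to we\leftarrow e$.

Define $w(\bk_1,\dots,\bk_n)$ by substituting $\bk_i$ for $x_i$ and $\bu$ for $e$ and taking the $\sqcup$-product. Given $g\colon w\to w'$, form the corresponding product for $w'$, but with $\bz$ at the positions outside the image of $g$. Since the unit is strict, this product is a permutation of $w(\bk_1,\dots,\bk_n)$. We let $g$ act by the resulting symmetry isomorphism, followed by $\nu$ on each of these factors $\bz$. Coherence and naturality of the symmetry show that this is compatible with composition, relabeling, and substitution. For the last claim, note that a nonempty product of objects of positive degree has positive degree.
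\end{proof}

The monad $\mP$ thus acts on $\cS/B\cK_+$, and its algebras form the category $\cS[\mP]/B\cK_+$. The central step of the paper is the following result.

\begin{theorem}\label{thm:direct}
The functor $R$ lifts to the right adjoint of a Quillen equivalence
\[
\Lambda\colon\cS[\mP]/B\cK_+\rightleftarrows\cC\cS^{\cK}\colon R .
\]
\end{theorem}

We first compare the monads $\mP$ and $\mC$. For $w$ in $\cW(n)$, let
\[
c_w\colon\bk_1\sqcup\dots\sqcup\bk_n\to w(\bk_1,\dots,\bk_n)
\]
be the natural morphism induced by the unique morphism $x_1\cdots x_n\to w$. Let $Y$ be a space over $B\cK_+$. A $q$-simplex of $\mP Y$ is represented by a tuple $z=(o;y_1,\dots,y_n)$ with $o\in\cP(n)_q$ and $y_i\in Y_q$. If $w$ is the last word of the string $o$, then $t(z)=w(t(y_1),\dots,t(y_n))$. Using the product in $\mC rY$, we set
\begin{equation}\label{eq:theta}
\theta[z]=(c_w)_*\big([y_1]\cdots[y_n]\big).
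\end{equation}

\begin{lemma}\label{lem:theta}
Formula \eqref{eq:theta} defines a natural $\cK$-equivalence $\theta\colon r\mP Y\to\mC rY$. Writing $\eta$ and $\mu$ for the units and products of both monads, we have
\[
\theta\circ r\eta=\eta\qquad\text{and}\qquad\theta\circ r\mu=\mu\circ\mC\theta\circ\theta .
\]
\end{lemma}
\begin{proof}
All the formal claims follow from the fact that $x_1\cdots x_n$ is initial. Permuting the $y_i$ changes their product by a symmetry isomorphism. This isomorphism is induced by a morphism of $\cW(n)$, so $\theta[z]$ does not depend on the representative.

For a simplicial operator $\varphi$, the morphism $t(\varphi^*z)\to t(z)$ has the form $g(\tau_1,\dots,\tau_n)$ with $g\colon w'\to w$ and $\tau_i\colon t(\varphi^*y_i)\to t(y_i)$. Both $\theta\varphi^*[z]$ and $\varphi^*\theta[z]$ are the image of $[\varphi^*y_1]\cdots[\varphi^*y_n]$ under
\[
g(\tau_1,\dots,\tau_n)\circ c_{w'}=c_w\circ(\tau_1\sqcup\dots\sqcup\tau_n).
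\]
So $\theta$ is simplicial. The two identities in the statement amount to $c_{x_1}=\mathrm{id}$ and $c_{w(v_1,\dots,v_n)}=c_w\circ(c_{v_1}\sqcup\dots\sqcup c_{v_n})$.

Finally, $\theta$ is the coproduct of the maps of $\Sigma_n$-orbits induced by the maps
\[
\theta_n\colon r(\cP(n)\times Y^n)\to(rY)^{\boxtimes n}
\]
given by the same formula. Source and target are free $\cK$-spaces, and $\colim\theta_n$ is the projection $\cP(n)\times Y^n\to Y^n$. So $\theta_n$ is a $\cK$-equivalence by Lemmas~\ref{lem:free} and~\ref{lem:operad}. By Lemma~\ref{lem:action}, the group $\Sigma_n$ acts freely on the target, and hence on the source. Now apply (S2) and (S4).
\end{proof}

To pass from free algebras to cofibrant ones, we use a well-known property of the bar resolution. We include the proof, which follows the treatment of free maps in \cite[II.4]{Qu}.

\begin{lemma}\label{lem:resolution}
Let $\cD$ be a $\Sigma$-free simplicial operad and $Z$ a $\mD$-algebra. The realization $QZ$ of the bar resolution $[p]\mapsto\mD^{p+1}Z$ is a cofibrant $\mD$-algebra, and $QZ\to Z$ is a weak equivalence.
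\end{lemma}
\begin{proof}
The second claim holds by the usual extra degeneracy \cite[Proposition~9.8]{May}. For the first, note that $(QZ)_q$ is the free $\cD_q$-algebra on $G_q=(\mD^qZ)_q$. The degeneracy operators are induced by injections of operations and of generators. So a simplex is a generator if and only if any one of its degeneracies is, and every generator is uniquely an iterated degeneracy of a nondegenerate generator.

Let $Q^nZ$ be generated, in each degree, by the iterated degeneracies of generators of dimension at most $n$. It is closed under degeneracies and agrees with $QZ$ in degrees $\le n$, so it is a simplicial subalgebra. Colimits of algebras are formed degreewise. Hence $Q^nZ$ arises from $Q^{n-1}Z$ by attaching a copy of $\mD\partial\Delta^n\to\mD\Delta^n$ for each nondegenerate element of $G_n$. Since $Q^{-1}Z$ is the initial algebra, $QZ$ is a cell complex.
\end{proof}

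\begin{proof}[Proof of Theorem~\ref{thm:direct}]
For a commutative monoid $A$ and a map $f\colon rY\to A$, let $f^\sharp\colon r\mP Y\to A$ be the composite of $\theta$ with the monoid map $\mC rY\to A$ extending $f$. The identities in Lemma~\ref{lem:theta} say that $f^\sharp\circ r\eta=f$ and $f^\sharp\circ r\mu=f^{\sharp\sharp}$. If $\varepsilon\colon rRA\to A$ is the counit, it follows that the adjoint of $\varepsilon^\sharp$ is a $\mP$-algebra structure on $RA$.

For a $\mP$-algebra $(Z,\xi)$ over $B\cK_+$, the adjoint of $f\colon rZ\to A$ is an algebra map exactly when $f\circ r\xi=f^\sharp$. So the lifted functor $R$ has a left adjoint, given by the reflexive coequalizer
\[
\mC r\mP Z\rightrightarrows\mC rZ\to\Lambda Z
\]
of $\mC r\xi$ and $\mu\circ\mC\theta$. By (S1) and (S6), the functor $\Lambda$ commutes with realization. By Proposition~\ref{prop:graded}, the functor $R$ preserves fibrations and acyclic fibrations, so $(\Lambda,R)$ is a Quillen adjunction.

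We claim that the canonical map $\iota_Z\colon rZ\to\Lambda Z$ is a $\cK$-equivalence for cofibrant $Z$. Both $r$ and $\Lambda$ preserve the weak equivalence of cofibrant objects $QZ\to Z$, so it suffices to consider $\iota_{QZ}$. This is the realization of the maps $\iota_{\mP Y}$ for $Y=\mP^pZ$. By adjunction $\Lambda\mP Y=\mC rY$, and $\iota_{\mP Y}=\theta$. The claim therefore follows from Lemma~\ref{lem:theta} and (S1).

Now let $Z$ be cofibrant and $A$ fibrant. By the claim, a map $\Lambda Z\to A$ is a $\cK$-equivalence if and only if the composite $rZ\to A$ is. By cofinality and Proposition~\ref{prop:graded}, this holds if and only if the adjoint $Z\to RA$ is a weak equivalence.
\end{proof}

\subsection{Change of operads}\label{subs:change}
The last step concerns only spaces. Results of this kind are standard \cite[Section~4]{BM}, and Lemma~\ref{lem:resolution} gives a quick proof in the generality we need. Here $\cS$ may again be either category of spaces. In the topological case we regard simplicial sets as spaces by geometric realization.

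\begin{proposition}\label{prop:change}
Let $\cD$ and $\cD'$ be $\Sigma$-free operads in $\sSet$ and in $\cS$, respectively, and let $\Phi\colon\cD\to\cD'$ be a weak equivalence of operads. Then $\Phi$ induces a Quillen equivalence $\Phi_*\colon\sSet[\mD]\rightleftarrows\cS[\mD']\colon\Phi^*$. Every weak equivalence of $\mD$-algebras $B\to\Phi^*B'$ induces a Quillen equivalence $\sSet[\mD]/B\rightleftarrows\cS[\mD']/B'$.
\end{proposition}
\begin{proof}
The functor $\Phi^*$ restricts the action, after applying $\Sing$ in the topological case. It preserves fibrations, and it preserves and reflects weak equivalences. So we must show that $Z\to\Phi_*Z$ is a weak equivalence of spaces for cofibrant $Z$.

The left adjoint $\Phi_*Z$ is the reflexive coequalizer of $\mD'\mD Z\rightrightarrows\mD'Z$, so it commutes with realization. As above, we may replace $Z$ by $QZ$. The map is then the realization of the maps $\mD Y\to\mD'Y$ for $Y=\mD^pZ$, and these are weak equivalences by (S4). The degeneracies are obtained by applying $\mD$ or $\mD'$ to inclusions of simplicial sets $Y\to Y'$. They are closed cofibrations in the topological case, because $Y^n\to(Y')^n$ realizes to a $\Sigma_n$-equivariant closed cofibration. So (S1) applies.

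The same criterion shows that $\sSet[\mD]/\Phi^*B'\rightleftarrows\cS[\mD']/B'$ is a Quillen equivalence, and (S5) gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for simplicial sets]
The inclusions $\cP\to\cW\leftarrow\cE$ are weak equivalences by Lemma~\ref{lem:operad}, and $B\cK_+\to B\cK$ is a weak equivalence by cofinality. Theorem~\ref{thm:direct} and Proposition~\ref{prop:change} therefore provide left Quillen equivalences
\[
\cC\cS^{\cK}\xleftarrow{\ \Lambda\ }\cS[\mP]/B\cK_+\longrightarrow\cS[\mW]/B\cK\longleftarrow\cS[\mE]/B\cK .\qedhere
\]
\end{proof}

\section{The topological setting}\label{sec:top}

In this section $\cS$ is the category of compactly generated weak Hausdorff spaces. The counit $|\Sing X|\to X$ is a level equivalence, and realization commutes with homotopy colimits. Hence a map $f$ is a $\cK$-equivalence or a $\cK$-fibration if and only if $\Sing f$ is. Realization is strong symmetric monoidal, so the adjunction $(|-|,\Sing)$ lifts to commutative monoids.

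\begin{proposition}\label{prop:top}
The projective $\cK$-model structure on $\cS^{\cK}$ and the positive projective $\cK$-model structure on $\cC\cS^{\cK}$ exist. In both cases $(|-|,\Sing)$ is a Quillen equivalence with the simplicial version.
\end{proposition}

The point that needs work is the following analogue of the argument for Proposition~\ref{prop:comm-model}.

\begin{lemma}\label{lem:top}
Let $j\colon X\to Y$ belong to $I_+$ or $J_+$, and let $A\to A'$ be a cobase change of $\mC|j|$ in $\cC\cS^{\cK}$. Then $A\to A'$ is a levelwise closed inclusion, and it is a $\cK$-equivalence if $j$ belongs to $J_+$.
\end{lemma}
\begin{proof}
\emph{Step 1: $|j|$ is the inclusion into a mapping cylinder.} By construction, $Y$ projects to a representable $F_{\bk}$. Let $f\colon X\to F_{\bk}$ be the restriction of this projection. For $j$ in $J_+$ it is a $\cK$-equivalence, since $\colim X$ is contractible. We claim that $|Y|$ is isomorphic under $|X|$ to the mapping cylinder $\Cyl|f|$.

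For boundary and horn inclusions this is clear, because $|\Delta^n|$ is homeomorphic to the cone on its boundary and to the cone on each of its horns. (The cone on $\emptyset$ is a point.) Let $j=j_\alpha\Box(\partial\Delta^n\to\Delta^n)$. Over an element of $F_{\bk}(\bfm)$, the map $|j|$ is the inclusion
\[
U=(CS\times T)\cup(S\times CT)\subseteq CS\times CT,
\]
where $C$ denotes the cone, $S$ is the preimage of the element in $F_{\bl}(\bfm)$, and $T=|\partial\Delta^n|$. Scaling both cone coordinates simultaneously gives a homeomorphism $CU\cong CS\times CT$ under $U$. It is natural in the set $S$, which proves the claim.

\emph{Step 2: $A'$ is a bar construction.} The cylinder $\Cyl|f|$ is the realization of $[p]\mapsto|X|\amalg|X|^{\amalg p}\amalg F_{\bk}$. By (S1) and (S6) it follows that
\[
A'\cong|B_\bullet(F_{\bk})|,\qquad\text{where }B_p(V)=A\boxtimes(\mC|X|)^{\boxtimes p}\boxtimes\mC V
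\]
as in \eqref{eq:bar}. The degeneracies are inclusions of summands, and $A$ is a summand of $B_0(F_{\bk})$. So $A\to A'$ is a levelwise closed inclusion. It factors as
\[
A\to|B_\bullet(|X|)|\to|B_\bullet(F_{\bk})|,
\]
and the first map is a level equivalence by the extra degeneracy. By (S1), it remains to show for $j$ in $J_+$ that $N\boxtimes\mC|f|$ is a $\cK$-equivalence for every topological $\cK$-space $N$.

\emph{Step 3: Reduction to simplicial sets.} For $N$ of the form $|\Sing N'|$, this is Proposition~\ref{prop:invariance}. So it suffices to show that $N\mapsto N\boxtimes\mC|V|$ preserves level equivalences for $V=X$ and for $V=F_{\bk}$. The $\cK$-space $N\boxtimes\mC|V|$ is the realization of $[q]\mapsto N\boxtimes\mC V_q$. The degeneracies of this simplicial object are inclusions of summands, since those of $V$ are.

By \eqref{eq:sum}, the space $(N\boxtimes V_q^{\boxtimes n})(\bl)$ is a disjoint union of values of $N$, indexed by the set $(*\boxtimes V_q^{\boxtimes n})(\bl)$. The group $\Sigma_n$ acts freely on this set by Lemma~\ref{lem:action}. Hence $(N\boxtimes\mC V_q)(\bl)$ is also a disjoint union of values of $N$, naturally in $N$, and (S1) completes the proof.
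\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
We apply the transfer theorem to $\Sing\colon\cS^{\cK}\to\sSet^{\cK}$ and to $\Sing\colon\cC\cS^{\cK}\to\sSet^{\cK_+}$. In both cases, the cobase changes of the generating cofibrations and of the generating acyclic cofibrations are levelwise closed inclusions, and those of the latter are $\cK$-equivalences. For $\cS^{\cK}$ this holds because the generating maps are levelwise relative CW complexes and $(-)_{h\cK}$ takes $|J|$ to acyclic cofibrations. For $\cC\cS^{\cK}$ it is Lemma~\ref{lem:top}.

The functor $\Sing$ commutes with transfinite compositions of closed inclusions \cite[Proposition~2.4.2]{Ho}. Together with (S6), this justifies the small object argument and shows that relative cell complexes on the generating acyclic cofibrations are $\cK$-equivalences. So the model structures exist. The adjunctions are Quillen equivalences because their units and counits are level equivalences.
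\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for topological spaces]
Proposition~\ref{prop:top} compares the diagram categories with their simplicial versions. Proposition~\ref{prop:change} does the same for $\cS/B\cK$ and $\cS[\mE]/B\cK$, when applied to the trivial operad and to $\cE$. The theorem now follows from the simplicial case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In either setting, we have connected $\cC\cS^{\cK}$ to $\sSet[\mE]/B\cK$. If $B\cK$ is contractible, the latter category is Quillen equivalent to $\sSet[\mE]$ by (S5). Let $\cD''$ be $\cD\times\cE$ in the simplicial setting and $\Sing\cD\times\cE$ in the topological setting. Applying Proposition~\ref{prop:change} to the projections $\cE\leftarrow\cD''\to\cD$ connects $\sSet[\mE]$ to $\cS[\mD]$.
\end{proof}

\end{document}
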